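# A SHORT PROOF OF THE CORESTRICTION PRINCIPLE IN NON-ABELIAN GALOIS COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Nguyen Quoc Thang's Corestriction Principle for images of standard maps over local and global fields of characteristic 0. It does not use abelian Galois cohomology, Deligne's norm map, or the Hasse principle for simply connected groups. The companion assertion for kernels of $\mathrm H^1(k,T)\to \mathrm H^1(k,G)$ is false over $\mathbf Q$. We give a counterexample, and prove the assertion in exactly the cases where it is true.

**Plan.**

Introduction.

1. Corestriction Principle for images: local and global fields.
2. The connecting map in degree 0.
3. Corestriction Principle for kernels.

## Introduction.

Throughout, $k$ has characteristic 0, $k'/k$ is a finite extension, and all algebraic groups are linear. Let $G$ be a connected $k$-group and $T$ a commutative one. The cohomology of $T$ carries maps
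$$Cores:\mathrm H^q(k',T)\to \mathrm H^q(k,T),$$
which commute with homomorphisms and connecting maps of commutative groups. The cohomology of $G$ has no such maps in general.

Following [T1], a map is *standard* if it occurs in the cohomology sequence of an exact sequence of groups. The standard maps from $G$ to $T$ are of two kinds:

- $f_*:\mathrm H^p(k,G)\to \mathrm H^p(k,T)$, for a homomorphism $f:G\to T$ and $p\le 2$, with Giraud's $\mathrm H^2$ if $p=2$;
- $\delta:\mathrm H^p(k,G)\to \mathrm H^{p+1}(k,T)$, for an extension $1\to T\to E\to G\to 1$, where $p=0$, or $p=1$ and $T$ is central.

**Question.** *Does $Cores$ carry the image of a standard map over $k'$ into its image over $k$? Does it do the same for kernels of standard maps from $T$ to $G$?*

When the answer is yes for all $k'$, the *Corestriction Principle* is said to hold.

*Examples.* 1) For $p=0$ this is the norm principle. Over arbitrary fields it is known for elements $R$-equivalent to 1 (Gille [G1], Merkurjev [M]). It is also known for many classical groups (Barquero and Merkurjev [BM], Scavia [Sc]). These results do not cover all groups of type $\mathrm E_6$ or $\mathrm E_7$.

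2) Over local and global fields the norm principle is due to Deligne [De, 2.4.8]. His proof rests on the vanishing theorem and the Hasse principle for simply connected groups, stated as (HP) below. See also [G1].

3) For $p=1$ the principle fails over general fields, by an example of Rosset and Tate [RT].

4) The main theorem of [T1], Theorem 1.13, asserts the principle for all images and kernels over local and global fields. (A later journal version is [T2]; we refer only to the statements in [T1].) For images, the proof combines Deligne's theorem with Borovoi's abelian cohomology [B] and the surjectivity of his map $ab^1$. For kernels, it uses $z$-extensions, special coverings and (HP).

In this paper we prove the assertion for images in full, without any of this machinery. An identity between cochains reduces it to two facts about the centre of a simply connected group. The first is proved with one well-chosen torus, the second with one torsor on the projective line.

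The assertion for kernels cannot be proved as printed, because it is false for $\mathrm H^1(\mathbf Q,T)\to \mathrm H^1(\mathbf Q,\mathrm{SU}(2,1))$ with $T$ the diagonal torus. In Section 3 we prove it for all local fields and all totally imaginary number fields. For the other number fields we give a necessary and sufficient condition.

Besides the structure theory of linear groups in characteristic 0, the proof for images uses the following results.

**(A)** A semisimple group over a $p$-adic field has an anisotropic maximal torus (Kneser; [PR, Theorem 6.21], [DB, 2.4]).

**(B)** Let $S$ be a torus with character module $X$. If $k$ is $p$-adic and $S$ is anisotropic, then $\mathrm H^2(k,S)=0$ [Se, II.5.8]. If $k$ is a number field, the groups of everywhere locally trivial classes in $\mathrm H^2(k,S)$ and in $\mathrm H^1(k,X)$ are dual [Mi, I.4.20].

**(C)** For a torus $S$ over a number field, $S(k)$ is dense in $\prod_{v\mid\infty}S(k_v)$ (Serre; [Sa, Corollaire 3.5]).

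**(D)** Let $F$ be an algebraic extension of $\mathbf Q_p$, or a totally imaginary algebraic extension of $\mathbf Q$. If all its non-archimedean local degrees are divisible by every positive integer, then $\mathrm{cd}(F)\le1$ [Se, II.3.3, II.5.6]. Every semisimple $F$-group is then quasi-split (Steinberg [St]; [Se, III.2.2–2.3]).

**(E)** A torsor over $\mathbf A^1_k$ under a connected reductive $k$-group comes from $k$ by base change (Raghunathan and Ramanathan [RR]; recall that $\operatorname{char}k=0$).

The next result is needed only for kernels, where [T1] uses it too.

**(HP)** Let $H$ be semisimple and simply connected. If $k$ is $p$-adic, then $\mathrm H^1(k,H)=1$. If $k$ is a number field, a class in $\mathrm H^1(k,H)$ that is trivial at all real places is trivial (Kneser, Harder, Chernousov; [PR, Theorems 6.4, 6.6]).

We also use the local formula for corestriction. If $v$ is a real place of a number field $k$ and $x\in \mathrm H^q(k',T)$ with $q\geq1$, then
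$$(Cores\ x)_v=\sum_{w\mid v,\ w\text{ real}}x_w. \tag{1}$$
The complex places contribute nothing, since $\mathrm H^q(\mathbf C,T)=0$.

## 1 Corestriction Principle for images: local and global fields.

**1.1. Theorem.** *Let $k$ be a local or global field of characteristic 0. Let $G$ be a connected $k$-group and $T$ a commutative $k$-group, not necessarily connected. Then the Corestriction Principle holds for the image of every standard map $\mathrm H^p(k,G)\to \mathrm H^q(k,T)$.*

From now on $H$ denotes a simply connected semisimple $k$-group and $Z$ its centre. For a field $F\supset k$ and $q=1,2$ put
$$D^q(F)=\mathrm{Im}\,\big(\delta:\mathrm H^{q-1}(F,H/Z)\to \mathrm H^q(F,Z)\big).$$
Since $Z$ is central, $\delta$ is a homomorphism for $q=1$. Thus $D^1(F)$ is a subgroup. It is also the kernel of $\mathrm H^1(F,Z)\to \mathrm H^1(F,H)$.

**1.2. Proposition.** *Let $k$ be any field of characteristic 0. Suppose that $Cores\,D^q(k')\subset D^q(k)$ for all $H$ and $q=1,2$. Then $Cores$ preserves the image of every standard map from $G$ to $T$.*

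*Proof.* Let $F$ stand for $k$ or $k'$. Write $T=T_m\times T_u$, with $T_m$ of multiplicative type and $T_u$ unipotent. Then $\mathrm H^q(F,T_u)=0$ for $q\ge1$. By Levi's theorem, $G\to G/R_u(G)$ has a homomorphic section, so it is surjective on $\mathrm H^0$ and $\mathrm H^1$.

For a continuous cochain $e$ of degree 0 or 1, with values in the $\bar k$-points of a group, put respectively
$$(de)_s=e^{-1}\,{}^se,\qquad (de)_{s,t}=e_s\,{}^se_t\,e_{st}^{-1}.$$
If $z$ is a cochain with central values, then
$$d(ez)=de\cdot dz. \tag{2}$$
For a central subgroup $A\subset E$, the image of $\mathrm H^p(F,E/A)\to \mathrm H^{p+1}(F,A)$ consists, by definition, of the classes of those $de$ which take values in $A$.

a) *Connecting maps.* Let $1\to T\to E\to G\to1$ be exact. Dividing by $T_u$, we may assume $T=T_m$. Then $E^0$ centralizes $T$ by rigidity, and $E=E^0T$, so $T$ is central.

The group $R_u(E^0)$ meets $T$ trivially and maps onto $R_u(G)$. By the surjectivity noted above, dividing by it does not change the image of $\delta$. So we may assume that $E^0$ is reductive.

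Let $C$ be the centre of $E$, and let $\rho:H\to E$ be the simply connected covering of $[E^0,E^0]$. Then $E(\bar k)=\rho(H(\bar k))\,C(\bar k)$ and $\rho^{-1}(C)=Z$. We claim that, for $a\in \mathrm H^{p+1}(F,T)$,
$$a\in\mathrm{Im}\,\delta\iff\text{the image of $a$ in $\mathrm H^{p+1}(F,C)$ lies in }\rho_*D^{p+1}(F). \tag{3}$$

Suppose that $a$ is represented by $de$. Write $e=\rho(h)z$, with $h$ valued in $H$ and $z$ in $C$. Then $de=\rho(dh)\,dz$ by (2). Hence $dh$ takes values in $Z$, and $a$ maps to $\rho_*[dh]$. Conversely, if $a$ maps to $\rho_*[dh]$, then a cocycle representing $a$ has the form $\rho(dh)\,dz=d(\rho(h)z)$. This proves (3), and the right side of (3) is preserved by $Cores$.

b) *Maps $f_*$ with $p=0,1$.* Take a Levi decomposition $G=U\rtimes L$. For $p=0$ we have $f(G(F))=f(U)(F)\cdot f(L(F))$, and norms preserve the first factor. For $p=1$ we may divide $T$ by $T_u$, after which $f$ factors through $G/U$. In both cases we may therefore assume that $G$ is reductive. Since $f$ factors through $G/G'$, where $G'=[G,G]$, we may also assume $T=G/G'$.

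Let $C$ be the centre of $G$ and put $A=C\cap G'$. Let $\partial$ be the connecting map of $1\to A\to C\to T\to1$. Lift a $p$-cocycle $t$ of $T$ to a cochain $z$ of $C$. The lifts of $t$ to $G$ are the cochains $gz$ with $g$ valued in $G'$. By (2), $gz$ is a cocycle exactly when $dg=(dz)^{-1}$. As $g$ may be multiplied by any cochain of $A$, we get
$$[t]\in\mathrm{Im}\,f_*\iff-\partial[t]\in\mathrm{Im}\,\big(\mathrm H^p(F,G'/A)\to \mathrm H^{p+1}(F,A)\big).$$
By a), the right side is preserved by $Cores$.

c) *Maps $f_*$ with $p=2$.* Let $C$ be the centre of $G$. Giraud's set $\mathrm H^2(F,G)$ is the orbit of its unit class under $\mathrm H^2(F,C)$ [Gi, IV.3.3.3]. So the image of $f_*$ is that of $\mathrm H^2(F,C)\to \mathrm H^2(F,T)$, which is preserved by $Cores$. ∎

It remains to determine $D^1$ and $D^2$.

**1.3. Lemma.** *Let $k$ be a number field. For each $v$ in a finite set of places, let $S_v$ be a maximal $k_v$-torus of $H$. Then some maximal $k$-torus $S$ of $H$ is $H(k_v)$-conjugate to $S_v$ for all these $v$.*

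*Proof.* The conjugation map $H\times\mathrm{Lie}(S_v)_{reg}\to\mathrm{Lie}(H)$ is smooth. So the image of its $k_v$-points is a non-empty open set. By weak approximation in a vector space, some element of $\mathrm{Lie}(H)(k)$ lies in all these sets. Take for $S$ its connected centralizer. ∎

**1.4. Proposition.** *If $k$ is a $p$-adic field or a number field, then $D^2(k)=\mathrm H^2(k,Z)$.*

*Proof.* Let $c\in \mathrm H^2(k,Z)$. It suffices to find a maximal torus $S$ such that $c$ dies in $\mathrm H^2(k,S)$, for then $c$ comes from $\mathrm H^1(k,S/Z)$. For $p$-adic $k$, use (A) and (B).

Over $\mathbf R$ there is also a maximal torus $S$ with $\mathrm H^2(\mathbf R,S)=0$. Take $S$ of least split rank, with cocharacter lattice $Y$, and let $\sigma$ be complex conjugation. No root $\alpha$ is fixed by $\sigma$. Otherwise $\pm\alpha$ would give a split $\mathrm{SL}_2$, and the maximal torus $(\ker\alpha)^0\cdot\mathrm{SO}_2$ would have smaller split rank.

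Hence the $(-1)$-eigenspace of $\sigma$ in $Y\otimes\mathbf R$ contains a regular vector. So $-\sigma$ permutes a system of simple coroots, and these form a basis of $Y$. Thus $S$ is a product of copies of $\mathrm{SO}_2$ and $\mathrm R_{\mathbf C/\mathbf R}\mathbf G_m$, and $\mathrm H^2(\mathbf R,S)=S(\mathbf R)/N S(\mathbf C)=0$.

Now let $k$ be a number field, and fix a finite place $u$. By Lemma 1.3 we can choose $S$ anisotropic at $u$, with $\mathrm H^2(k_v,S)=0$ at the finitely many $v$ where $c_v\neq0$. The image of $c$ in $\mathrm H^2(k,S)$ is then locally trivial everywhere.

Let $X$ be the character module of $S$. Since $X\otimes\mathbf Q$ has no non-zero invariants over $k_u$, the restriction $\mathrm H^1(k,X)\to \mathrm H^1(k_u,X)$ is the inclusion
$$\mathrm H^0(k,X\otimes\mathbf Q/\mathbf Z)\subset \mathrm H^0(k_u,X\otimes\mathbf Q/\mathbf Z).$$
It is therefore injective, and $c$ dies in $\mathrm H^2(k,S)$ by (B). ∎

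**1.5. Proposition.** *Let $k$ be a $p$-adic field or a number field, and $c\in \mathrm H^1(k,Z)$. If $c_v\in D^1(k_v)$ for every real place $v$, then $c\in D^1(k)$.*

The hypothesis is empty for $p$-adic $k$. The proposition is a special case of (HP), so a reader who grants (HP) may skip Section 2, where we prove it directly.

*Proof of Theorem 1.1.* We check the hypothesis of Proposition 1.2. If $k$ is archimedean and $k'\ne k$, then $\mathrm H^q(k',Z)=0$ and there is nothing to prove. For the other fields, the case $q=2$ follows from Proposition 1.4.

Let $c'\in D^1(k')$. By (1), at each real place $v$ the class $Cores\ c'$ is a sum of elements of the group $D^1(k_v)$. So $Cores\ c'\in D^1(k)$ by Proposition 1.5. ∎

**1.6. Remarks.** 1) The reduction to the covering $H\to H/Z$ is stated in [T1, Theorem 2.9], where it is obtained with $z$-extensions and auxiliary pointed sets. Here formula (2) replaces these.

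2) Lemma 1.3 and Proposition 1.4 are classical results of Kneser and Harder; see [Ha] and [PR, Theorem 6.20]. Our proof follows Harder's method, and the real case is [Ko, Lemma 10.4]. We include the proofs so that the case $p=1$ does not rest on a quoted surjectivity theorem.

## 2 The connecting map in degree 0.

In this section $k$ is a $p$-adic field or a number field. We join $c$ to the trivial class by a family of torsors on an open subset of $\mathbf P^1$. A substitution $t=ax^N$ then removes the singularities of the family.

The use of torsors on the line for such questions is due to Gille [G1], [G2]. In [G2] he proves that $\mathrm H^1(k,Z)\to \mathrm H^1(k,H)$ is trivial in cohomological dimension at most 2. The following lemma takes the place of his results on norm groups.

**2.1. Lemma.** *Let $\Delta\subset\bar k^*$ be finite. If $k$ is a number field, assume that no embedding $\bar k\to\mathbf C$ sends an element of $\Delta$ to a positive real number. Then there are positive integers $a,N$ such that $H$ is quasi-split over $k(x)$ for every $x\in\bar k$ with $ax^N\in\Delta$.*

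*Proof.* If $k$ is a number field, let $V_n$ be the set of valuations $v$ of $\bar k$ above the primes $\ell\le n$, normalized by $v(\ell)=1$. If $k$ is $p$-adic, let $V_n$ consist of the valuation with $v(p)=1$. Starting from $\Delta_0=\Delta$, we define finite sets
$$\Delta_n=\{x\in\bar k: a_nx^{N_n}\in\Delta_{n-1}\}.$$

The valuations in $V_n$ take only finitely many values on $\Delta_{n-1}$. So we can choose a positive integer $a_n$ with $v(y/a_n)\ne0$ for all $v\in V_n$ and $y\in\Delta_{n-1}$. We then choose an even $N_n>0$ such that all the rational numbers $v(y/a_n)/N_n$ have reduced denominator divisible by $n!$.

For $x\in\Delta_n$, the absolute ramification index of $k(x)$ at each $v\in V_n$ is then divisible by $n!$. If $k$ is a number field and $x\in\Delta_1$, then $k(x)$ is totally imaginary, since a real embedding would make $a_1x^{N_1}$ positive.

Call $x$ *bad* if $H$ is not quasi-split over $k(x)$. The map $\Delta_n\to\Delta_{n-1}$ sends bad elements to bad elements. Suppose that every $\Delta_n$ has a bad element. An inverse limit of non-empty finite sets is non-empty, so there is a compatible sequence of bad elements $x_n$. The field $F=\bigcup k(x_n)$ satisfies the hypotheses of (D), so $H$ has a Borel subgroup over $F$. This subgroup is defined over some $k(x_n)$, a contradiction.

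Hence some $\Delta_n$ has no bad element. This set is the preimage of $\Delta$ under a composite of monomials, which is again a monomial $ax^N$. ∎

*Proof of Proposition 1.5.* a) *We may assume that $c_v=0$ at all real places.* The map $\delta$ is locally constant on $(H/Z)(k_v)$, and the regular semisimple elements are dense there. So $c_v=\delta(g_v)$ with $g_v\in(S_v/Z)(k_v)$ for some maximal torus $S_v$.

Conjugation does not change $\delta(g_v)$. By Lemma 1.3 we may therefore take all the $S_v$ equal to one $k$-torus $S$. By (C), some $g\in(S/Z)(k)$ satisfies $\delta(g)_v=c_v$ for all real $v$. Replace $c$ by $c-\delta(g)$.

b) *The family.* Let $P$ be a maximal torus of a Borel subgroup of the quasi-split inner form of $H$. It contains $Z$; put $Q=P/Z$. The Galois group permutes the fundamental weights and the simple roots, so $P$ and $Q$ are induced tori. In particular $Q=\mathrm R_{\Lambda/k}\mathbf G_m$ for an étale algebra $\Lambda$.

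Since $\mathrm H^1(k,P)=0$, the class $c$ is that of the fibre of $P\to Q$ over some $b\in\Lambda^*$. If $k$ is a number field, then by a) the element $b$ lifts to $P(k_v)$ at every infinite place. By weak approximation in $P$ we may assume that $b$ is close to 1 at these places.

The formula
$$\phi(t)=\frac{1+bt}{1+t}$$
defines a $k$-morphism $\mathbf P^1\setminus\Delta\to Q$ with $\phi(0)=1$ and $\phi(\infty)=b$. Here $\Delta$ consists of $-1$ and the numbers $-1/\tau(b)$, for the $k$-homomorphisms $\tau:\Lambda\to\bar k$. In the number field case all complex conjugates of these numbers are close to $-1$. So Lemma 2.1 applies and provides $a$ and $N$.

Pull back the $Z$-torsor $P\to Q$ along $x\mapsto\phi(ax^N)$, and extend the structure group to $H$. We get an $H$-torsor $\mathcal X$ on the complement in $\mathbf P^1$ of $\{x:ax^N\in\Delta\}$. Its fibre at $0$ is trivial, and its fibre at $\infty$ is the image of $c$.

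c) *The family extends to $\mathbf P^1$.* Let $x$ be one of the missing closed points, and let $F_x$ be the completion of the function field at $x$. This field contains a $k$-isomorphic copy of the residue field of $x$, so $H$ is quasi-split over $F_x$. Thus $Z$ lies in an induced $F_x$-torus of $H$, and $\mathrm H^1(F_x,Z)\to \mathrm H^1(F_x,H)$ is trivial.

Hence $\mathcal X$ is trivial over $F_x$. Patching it with the trivial torsor over the completed local ring [BL] extends it across $x$.

Finally, $0$ and $\infty$ lie on the affine line $\mathbf P^1\setminus\{1\}$. By (E) the two fibres are isomorphic. So $c$ dies in $\mathrm H^1(k,H)$, that is, $c\in D^1(k)$. ∎

## 3 Corestriction Principle for kernels.

We now take $T$ connected, as [T1] does when it poses the question for kernels. Remark 3.4 shows that this is necessary. Most standard maps from $T$ to $G$ need no further work.

- The kernel of $T(k)\to G(k)$ is the group of points of a subgroup of $T$.
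- For $T$ central in $G$, the preimage of the unit class under $\mathrm H^2(k,T)\to \mathrm H^2(k,G)$ is the kernel of $\mathrm H^2(k,T)\to \mathrm H^2(k,C)$, where $C$ is the centre of $G$.
- The kernel of a connecting map $\mathrm H^p(k,T)\to \mathrm H^{p+1}(k,G)$ of $1\to G\to E\to T\to1$ is the image of $\mathrm H^p(k,E)$. As $E$ is connected, Theorem 1.1 applies.

There remains the map induced on $\mathrm H^1$ by a homomorphism $j:T\to G$. Put
$$K(F)=\mathrm{Ker}\,\big(\mathrm H^1(F,T)\to \mathrm H^1(F,G)\big).$$
Theorems 1.3 and 1.13 of [T1] assert that $Cores\,K(k')\subset K(k)$ over all local and global fields. This is false.

**3.1. Example.** Let $k=\mathbf Q$, and let $h=\langle1,1,-1\rangle$ be a hermitian form for $\mathbf Q(i)/\mathbf Q$. Let $G=\mathrm{SU}(h)$, with diagonal torus $T$. For a field $F$ not containing $i$,
$$\mathrm H^1(F,T)=\{(a,b,c)\in(F^*/N F(i)^*)^3: abc=1\}.$$
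Corestriction is induced by the field norm in each coordinate.

The determinant is surjective on the $F$-points of $\mathrm U(h)$, so $\mathrm H^1(F,G)\to \mathrm H^1(F,\mathrm U(h))$ has trivial kernel. Hence $(a,b,c)\in K(F)$ if and only if $\langle a,b,-c\rangle\simeq h$ over $F$.

Take $k'=\mathbf Q(\sqrt2)$ and $x'=(\sqrt2,-\sqrt2,-1)$; the product of the entries is the norm 2. The form $\langle\sqrt2,-\sqrt2,1\rangle$ is the sum of a hyperbolic plane and $\langle1\rangle$, so $x'\in K(k')$. But $Cores\ x'=(-2,-2,1)$, and the form $\langle-2,-2,-1\rangle$ is negative definite. Thus $Cores\ x'\notin K(\mathbf Q)$.

The error in [T1] is in the last step of the proof of its Theorem 1.3, which appeals to the local case at the infinite places. Formula (1) involves a sum, and $K(\mathbf R)$ need not be closed under sums. In the example it has three elements. The next theorem shows that nothing else can go wrong.

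**3.2. Theorem.** *Let $j:T\to G$ be a homomorphism of connected $k$-groups, with $T$ commutative.*

1) *If $k$ is a local field of characteristic 0 or a totally imaginary number field, then $Cores\,K(k')\subset K(k)$ for all $k'$.*

2) *If $k$ is any number field, this inclusion holds for all $k'$ if and only if $K(k_v)$ is a subgroup of $\mathrm H^1(k_v,T)$ for every real place $v$.*

Part 2) needs a standard form of real approximation.

**3.3. Lemma.** *Let $A\to B$ be a homomorphism of tori over a number field $k$, and put $M(F)=\mathrm{Ker}\,(\mathrm H^1(F,A)\to \mathrm H^1(F,B))$. Then $M(k)\to\prod_{v\ \mathrm{real}}M(k_v)$ is surjective.*

*Proof.* Embed $A$ in an induced torus $P$ and put $Q=(B\times P)/A$. Then $M(F)$ is the image of the connecting map $Q(F)\to \mathrm H^1(F,A)$. This map is locally constant for $F=k_v$, so it suffices to apply (C) to $Q$. ∎

*Proof of Theorem 3.2.* Unipotent groups have trivial $\mathrm H^1$, so we may assume that $T$ is a torus and $G$ is reductive. Let $S\supset j(T)$ be a maximal $k$-torus of $G$. Let $\rho:H\to G$ be the simply connected covering of $[G,G]$, and put $\tilde S=\rho^{-1}(S)$. For $x\in \mathrm H^1(F,T)$ we have
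$$x\in K(F)\iff j_*x=\rho_*y\text{ in }\mathrm H^1(F,S)\text{ for some }y\in \mathrm H^1(F,\tilde S)\text{ that dies in }\mathrm H^1(F,H). \tag{4}$$
Indeed, if $j(x)=dg$, write $g=\rho(h)z$ with $z$ central, and take $y=[dh]$. The converse is clear. (This observation is familiar from Langlands' theory of stable conjugacy.)

1) The archimedean case is trivial. In the other cases every $y$ dies in $H$, by (HP). So (4) says that $j_*x\in\mathrm{Im}\,\rho_*$, and this condition is preserved by $Cores$.

2) Suppose that all the $K(k_v)$ are subgroups. Let $x'\in K(k')$ and $x=Cores\ x'$. By (4) over $k'$, we have $j_*x=\rho_*y$ for some $y\in \mathrm H^1(k,\tilde S)$.

By (1), $x_v\in K(k_v)$ for each real $v$. So $j_*x_v=\rho_*\eta_v$ for some $\eta_v$ that dies in $H$. The differences $\eta_v-y_v$ lie in $\mathrm{Ker}\,\rho_*$. By Lemma 3.3 we may change $y$ by an element of $\mathrm{Ker}\,\rho_*$ so that $y_v=\eta_v$ for all real $v$. Then $y$ dies in $H$ by (HP), and $x\in K(k)$.

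Conversely, suppose that the inclusion holds for all $k'$. Let $v$ be real, let $x_1,x_2\in K(k_v)$, and choose $y_1,y_2$ for them as in (4). Take a quadratic extension $k'$ with two real places $w_1,w_2$ above $v$. Apply Lemma 3.3 over $k'$ to
$$T\times\tilde S\to S,\qquad(t,s)\mapsto j(t)\rho(s)^{-1}.$$
We get a pair $(x',y')$ with $j_*x'=\rho_*y'$, equal to $(x_i,y_i)$ at $w_i$ and trivial at the other real places. By (HP) and (4), $x'\in K(k')$. Hence $x_1+x_2=(Cores\ x')_v$ lies in $K(k_v)$. As $\mathrm H^1(k_v,T)$ is killed by 2, $K(k_v)$ is a subgroup. ∎

**3.4. Remark.** The wording of [T1, Theorem 1.13] omits the connectedness of $T$. For kernels it is needed even over $p$-adic fields. The usual subgroup $\mu_2\times\mu_2\subset\mathrm{PGL}_2$ sends a pair of square classes $(a,b)$ to the quaternion algebra $(a,b)$. The algebra $(\sqrt2,-\sqrt2)$ is split over $\mathbf Q_2(\sqrt2)$. The corestriction of the pair gives $(-2,-2)\simeq(-1,-1)$, which is not split over $\mathbf Q_2$.

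For central $T\subset G$ no hypothesis is needed, since $K(k)$ is then the image of $(G/T)(k)$ and Theorem 1.1 applies.

Theorems 1.1 and 3.2 together give the corrected form of the main theorem of [T1].

**3.5. Theorem.** (Corestriction Principle) *Let $k$ be a local or global field of characteristic 0, $G$ a connected $k$-group and $T$ a commutative $k$-group.*

1) *The principle holds for the image of every standard map from $G$ to $T$.*

2) *If $T$ is connected, it holds for the kernel of every standard map from $T$ to $G$, with one exception. It fails for $\mathrm H^1(k,T)\to \mathrm H^1(k,G)$ exactly when $k$ is a number field and the kernel at some real place is not a subgroup.*
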